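\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newcommand{\V}{\mathrm{V}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\st}{\mid}
\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\BV}[1]{\llbracket #1\rrbracket}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\UA}{\ensuremath{\mathsf{UA}}}
\newcommand{\Prikry}{P\v{r}\'{\i}kr\'{y}}
\newcommand{\Bukovsky}{Bukovsk\'{y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
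\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond small skeletons]{The Bukovsk\'{y}-Dehornoy Phenomenon beyond Small Skeletons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean ultrapowers, iterated ultrapowers, Prikry forcing, Ultrapower Axiom}
\subjclass[2020]{03E40, 03E45, 03E55}

\begin{abstract}
Fuchs and Hamkins proved that a Boolean model $\V^\B/U$ is the intersection of the ultrapowers attached to a generating family of simple antichains, provided that the family is small. We locate the point at which smallness becomes necessary. For families whose ultrapowers are connected by finite iterations of normal measures, it can always be dropped if and only if the measurable cardinals are stationary in no regular cardinal. Under the Ultrapower Axiom, the same equivalence holds for arbitrary families. The positive half rests on an intersection theorem for linear iterated ultrapowers of arbitrary length. For the negative half, we use a stationary set of measurable cardinals to construct a Boolean ultrapower in which every maximal antichain is simple and the generic filter is uniformly represented, but the intersection model is larger than the Boolean model. We also prove in \ZFC{} that the $\alpha$-th iterate of a normal measure is a Boolean ultrapower only if $\alpha\le\omega$.
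\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a normal measure on $\kappa$, let $M_\alpha$ be the $\alpha$-th iterate of $\V$ by $\mu$, and let $\kappa_\alpha$ be the image of $\kappa$ in $M_\alpha$. Two classical theorems describe what happens at stage $\omega$:
\begin{enumerate}
\item $M_\omega$ is a Boolean ultrapower of $\V$, by an ultrafilter on the Boolean algebra of \Prikry{} forcing (\Bukovsky{} \cite{Buk}),
\item $\bigcap_{n<\omega}M_n=M_\omega[\kla{\kappa_n\st n<\omega}]$ (\Bukovsky{} \cite{Buk}, Dehornoy \cite{Deh78}).
\end{enumerate}
We ask how far each of them extends.

Concerning (1), Fuchs and Hamkins \cite[Theorems 2.3 and 2.4]{FH} showed that no $M_\alpha$ with $\alpha>\omega$ is a Boolean ultrapower if there is no inner model with a cardinal $\delta$ such that $o(\delta)>\delta$, or if $\kappa$ is absolutely the least measurable cardinal. We show that no hypothesis is needed.

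Concerning (2), a Boolean ultrapower by an ultrafilter $U$ on $\B$ is the direct limit of ordinary ultrapowers $M_A$, one for each maximal antichain $A\sub\B$. The \emph{\Bukovsky-Dehornoy phenomenon} for a family $\fA$ of maximal antichains is the equation
\[\V^\B/U=\bigcap_{A\in\fA}M_A.\]
Hamkins and Seabold \cite[Question 85]{HS} asked to what extent it holds. The main result of \cite{FH}, Theorem 3.9 there, is that it holds if $\fA$ is a \emph{simple skeleton}. This means that $\fA$ is directed and generates the limit model, that each $M_A$ contains the pullback of the canonical generic filter (\emph{simplicity}), and that $j``\fA\in\V^\B/U$, where $j$ is the Boolean ultrapower map (\emph{smallness}). Simplicity yields one inclusion, and smallness is used for the other. Smallness fails already for longer versions of the generalized \Prikry{} forcing of \cite{F05}.

We call a generating family of simple antichains a \emph{frame}, whatever its size. A frame is \emph{normal} if its ultrapowers are connected by finite iterations of normal measures (Definition \ref{def:normal}).

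\begin{mainthm}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is no regular uncountable cardinal in which the measurable cardinals are stationary.
\item[(b)] The \Bukovsky-Dehornoy phenomenon holds for every normal frame of every well-founded Boolean ultrapower.
\end{enumerate}
If the Ultrapower Axiom holds, then they are also equivalent to each of the following.
\begin{enumerate}
\item[(c)] The phenomenon holds for every frame of every well-founded Boolean ultrapower.
\item[(d)] $\V^\B/U=\bigcap_AM_A$ whenever the Boolean ultrapower is well-founded and all maximal antichains $A\sub\B$ are simple.
\end{enumerate}
\end{mainthm}

The implications from (b), (c) and (d) to (a) are proved in \ZFC. We do not know whether the Ultrapower Axiom is needed to derive (c) from (a). Along the way we obtain a criterion that contains the skeleton theorem (Corollary \ref{cor:skeleton}), and we identify the intersection model for a wide class of iterations of any length (Theorems \ref{thm:iteration} and \ref{thm:decode}). Neither result restricts the large cardinals or the kind of ultrafilters involved.

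Versions of (2) are known for Magidor forcing \cite{Deh83} and for tree \Prikry{} forcing \cite{Ham}. Fuchs \cite{F17} showed that the antichains of \Prikry{}, Magidor and generalized \Prikry{} forcing are simple, and deduced the phenomenon for the first two and for short generalized \Prikry{} forcing. His paper ends with some results on the case that is not short. The closest later work is that of Hayut \cite{Hay}. He proves intersection theorems for several \Prikry-type forcings, including Radin forcing with $o(\kappa)<\kappa^+$, and shows that the theorem fails for Radin forcing with $o(\kappa)=\kappa^+$. Our counterexample needs less than $o(\kappa)=2$, and by the Main Theorem its hypothesis is optimal for normal frames.

As in these papers, we approximate a set by the images of its pullbacks to the finite stages. In a long iteration, the Boolean model need not know which finite sets of seeds form genuine stages. The new point is that the approximations converge even when the other finite sets are included.

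We collect our notation and some standard facts. For background, see \cite{HS} and \cite{FH}. Below, $j:\V\to M$ is a definable elementary embedding into a transitive class.
\begin{enumerate}
\item For $S\sub M$, the hull $H(S)\prec M$ consists of all $j(f)(s)$, where $f\in\V$ and $s$ is a finite sequence from $S$. Thus $H(\nu)$ is generated by the ordinals below $\nu$. For a finite sequence $t$, we write $H(t)$ for the hull of its entries. The inverse of the transitive collapse of $H(S)$ is $k_S:M_S\to M$.
\item $S$ is \emph{internal} if $k_S\rest x\in M_S$ for all $x\in M_S$. In that case $M\sub M_S$.
\item If $H$ is a hull and $D\in H$ is an ultrafilter of $M$, then $b$ is \emph{$D$-generic over $H$} if $b\in Y$ for all $Y\in D\cap H$. The collapse of $H(H\cup\{b\})$ is then the ultrapower of the collapse of $H$ by the preimage of $D$.
\item For a set $c\sub M$, $M[c]$ is the least inner model of \ZFC{} containing $M\cup\{c\}$. If $c'$ is a set of ordinals coding $c$ via a bijection in $M$, it is the union of the models $L[z,c']$ for sets of ordinals $z\in M$.
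\item Boolean ultrapowers are assumed to be well-founded and transitive. We write $M=\check\V_U$, $G=[\dot G]_U$ and $N=\V^\B/U=M[G]$. We have $[\sigma]_U=j(\sigma)^G$ for every name $\sigma$, and $N$ is closed under $\omega$-sequences.
\item For a maximal antichain $A\sub\B$, $b_A$ is the element of $j(A)\cap G$. The map $j$ factors as $\pi_{A,\infty}\circ\pi_{0,A}$ through $M_A=\V^A/U_A$, where $U_A=\{Y\sub A\st\bigvee Y\in U\}$, and $\ran(\pi_{A,\infty})=H(\{b_A\})$. Every hull $H(\{y\})$ has this form: use the antichain that decides a name for $y$.
\item $A$ is \emph{simple} if $\pi_{A,\infty}^{-1}``G\in M_A$. In that case $\{b_A\}$ is internal and $N\sub M_A$ \cite[Theorem 3.3 and Corollary 3.6]{FH}.
\end{enumerate}

Section \ref{sec:long} deals with the iterates of a single measure. Section \ref{sec:BD} contains the general intersection theorems, which are applied to normal measures in Section \ref{sec:normal}. In Section \ref{sec:failure} we construct the counterexample and prove the Main Theorem.

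\section{Iterated ultrapowers that are not Boolean ultrapowers}\label{sec:long}

Fuchs and Hamkins noticed that a Boolean model over $M_\alpha$ would contain the measure used at stage $\omega$. We show that it would then contain the rest of the iteration as well. The proof ends with Woodin's stationary-splitting argument for the Kunen inconsistency, as used in \cite{HKP}.

\begin{thm}\label{thm:long}
Let $\mu$ be a normal measure on $\kappa$ and let $\alpha>\omega$. If $g\in\V$ is generic over $M_\alpha$ for a poset $\P\in M_\alpha$, then $\kla{\kappa_n\st n<\omega}\notin M_\alpha[g]$. Consequently, $M_\alpha$ is a Boolean ultrapower of $\V$ if and only if $\alpha\le\omega$.
\end{thm}

\begin{proof}
Suppose that the sequence belongs to $R=M_\alpha[g]$. Write $\alpha=\omega+\beta$, let $\mu_\omega$ be the image of $\mu$ in $M_\omega$, and let $i:M_\omega\to M_\alpha$ be the iteration map. So $i$ is the iteration of $M_\omega$ by $\mu_\omega$ of length $\beta$, and $\crit(i)=\kappa_\omega$. The models $M_\omega$ and $M_\alpha$ have the same subsets of $\kappa_\omega$, and such a subset is in $\mu_\omega$ iff it contains almost all $\kappa_n$. Hence $\mu_\omega$ and its finite powers belong to $R$.

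We claim that $i\rest\theta\in R$ for every ordinal $\theta$. For $\delta<\theta$, let $F_\delta$ be the set of functions $f:[\kappa_\omega]^n\to\delta$ in $M_\omega$, for $n<\omega$. Then
\[F_\delta=\{(i\rest\delta)^{-1}\circ h\st n<\omega,\ h\in M_\alpha,\ h:[\kappa_\omega]^n\to i``\delta\}.\]
Indeed, $i\circ f=i(f)\rest[\kappa_\omega]^n\in M_\alpha$ for $f\in F_\delta$. Conversely, $M_\omega$ contains $i\rest\delta$ and all of $M_\alpha$. So $F_\delta$ is computed from $i\rest\delta$ and a rank initial segment of $M_\alpha$ that depends only on $\theta$. By Kunen's description of iterated ultrapowers \cite{Kun}, $i(\delta)$ is the order type of the pairs $(a,f)$, where $a\in[\beta]^n$ and $f\in F_\delta$ has arity $n$, compared by means of the finite powers of $\mu_\omega$. These two computations define $i\rest\theta$ by a recursion that can be carried out in $R$. This proves the claim.

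Let $\chi$ be a cardinal above $\alpha$, $\kappa_\omega$ and $|\P|$, and let $\lambda=(2^\chi)^+$. The same description shows that $i(\lambda)=\lambda$. In $M_\omega$, partition the ordinals below $\lambda$ of cofinality $\omega$ into stationary sets $\kla{S_\xi\st\xi<\kappa_\omega}$, and let $\kla{T_\xi\st\xi<i(\kappa_\omega)}$ be the image of this partition. The set $T_{\kappa_\omega}$ is stationary in $M_\alpha$, and it remains so in $R$. By the claim, the club $\{\delta<\lambda\st i``\delta\sub\delta\}$ is in $R$, so it contains some $\delta\in T_{\kappa_\omega}$. This $\delta$ has cofinality $\omega$ in $M_\alpha$, and hence in $M_\omega$. So $i(\delta)=\delta$, and $\delta\in S_\xi$ for some $\xi<\kappa_\omega$. But then $\delta\in T_\xi\cap T_{\kappa_\omega}$, a contradiction.

Since Boolean models are closed under $\omega$-sequences, $M_\alpha$ is not a Boolean ultrapower for $\alpha>\omega$. The finite iterates are ordinary ultrapowers, and the case $\alpha=\omega$ is \Bukovsky's theorem.
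\end{proof}

\section{The \Bukovsky-Dehornoy phenomenon without a skeleton}\label{sec:BD}

\begin{defn}
A \emph{frame} for $(\B,U)$ is a family $\fA$ of simple maximal antichains such that $M=\bigcup_{A\in\fA}\ran(\pi_{A,\infty})$.
\end{defn}

For a frame we always have $N\sub\bigcap_{A\in\fA}M_A$. The tools for the reverse inclusion apply to any $j:\V\to M$.

\subsection{Approximation along sequences of seeds}

Let $c\sub M$ be a set which is a function. We think of $c(\ell)$ as the seed with label $\ell$.

\begin{defn}
A \emph{$c$-sequence} is a finite sequence $t=\kla{(\ell_m,D_m,b_m)\st m<n}$ such that, for each $m<n$, $b_m=c(\ell_m)$, $D_m$ is an ultrafilter of $M$, and $b_m$ is $D_m$-generic over the hull generated by $t\rest m$, $\ell_m$ and $D_m$. It is \emph{closed} if $\ell_m,D_m\in H(t\rest m)$ for all $m<n$. It \emph{captures} $y$ if it has a closed subsequence $u$ with $y\in H(u)$.
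\end{defn}

If $t$ is closed, then the models $M_{t\rest m}$ form a finite iterated ultrapower of $\V$. Such finite subiterations are a standard device; compare the nice sequences of \cite{GK}. It is important that part (2) of the next lemma does not require $t$ to be closed.

\begin{lem}\label{lem:key}
Let $X\sub M$ be a set, and let $\theta$ be a limit ordinal with $X,c\sub j(\V_\theta)$. There is a function $F\in\V$ such that the following hold for every $c$-sequence $t\in j(\V_\theta)$.
\begin{enumerate}
\item If $t$ is closed and internal and $X,c\in M_t$, then $t$ and its initial segments are in $\dom(j(F))$.
\item If $t\in\dom(j(F))$ and $t$ captures $y$, then $y\in X$ iff $y\in j(F)(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_0=\{0\}\times\V_\theta$. Let $Q_{r+1}$ consist of the triples $(r+1,\ell,f)$, where $\ell\in\V_\theta$ and $f$ is a function from an element of $\V_\theta$ into $Q_r$. Let $Q=\bigcup_{r<\omega}Q_r$. Define $\hat X\sub j(Q)$ by recursion on $r$:
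\begin{align*}
(0,y)\in\hat X&\iff y\in X,\\
(r+1,\ell,f)\in\hat X&\iff f(c(\ell))\text{ is defined and belongs to }\hat X.
\end{align*}
Let $S\sub Q$, let $\ell\in\V_\theta$, and let $D\in\V_\theta$ be an ultrafilter on a set $Y$. A \emph{splitting of $S$ at $(\ell,D)$} is a family $\kla{S_b\st b\in Y}$ of subsets of $Q$ such that
\begin{align}
q\in S&\iff\{b\st q\in S_b\}\in D&&\text{for all }q\in Q,\label{eq:E1}\\
(r+1,\ell,f)\in S&\iff\{b\st f(b)\in S_b\}\in D&&\text{for all }r<\omega,\ f:Y\to Q_r.\label{eq:E2}
\end{align}
Choose a splitting whenever there is one. Define a partial function $\Sigma$ on finite sequences as follows. Let $\Sigma(\emptyset)=j^{-1}``\hat X$. If $\Sigma(t)$ is defined, $\kla{S_b\st b\in Y}$ is its chosen splitting at $(\ell,D)$, and $b\in Y$, let $\Sigma(t^\frown\kla{(\ell,D,b)})=S_b$. Finally, let $F(t)=\{y\st(0,y)\in\Sigma(t)\}$.

For (1), let $t$ have length $n$. For $m\le n$, write $k_m:P_m\to M$ for $k_{t\rest m}:M_{t\rest m}\to M$, and let $S^m=k_m^{-1}``\hat X$. The hypotheses give $\hat X\in P_n$ and hence $S^n\in P_n$. Since $P_n$ is an internal iterate of $P_m$, and $S^m$ is the preimage of $S^n$ under the iteration map, $S^m\in P_m$.

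We show by induction that $j(\Sigma)(t\rest m)=k_m(S^m)$. This is clear for $m=0$. Assume it for $m<n$, and let bars denote preimages under $k_m$. Then $P_{m+1}$ is the ultrapower of $P_m$ by $\bar D_m$, and $k_{m+1}([f])=k_m(f)(b_m)$. If $f\in P_m$ maps the underlying set of $\bar D_m$ into the version of $Q_r$ in $P_m$, then
\[(r+1,\bar\ell_m,f)\in S^m\iff k_m(f)(b_m)\in\hat X\iff[f]\in S^{m+1}.\]
So a family $\kla{S_b}\in P_m$ satisfies \eqref{eq:E2} for $S^m$ at $(\bar\ell_m,\bar D_m)$ if and only if it represents $S^{m+1}$ in the ultrapower. Such a family also satisfies \eqref{eq:E1}, because $S^m$ is the preimage of $S^{m+1}$. Thus a splitting exists in $P_m$, and the chosen one represents $S^{m+1}$. Applying $k_m$ to it and evaluating at $b_m$, we get $j(\Sigma)(t\rest(m+1))=k_{m+1}(S^{m+1})$.

For (2), we may assume that $y\in j(\V_\theta)$. Let $u=\kla{(\ell_m,D_m,b_m)\st m<n}$ be a closed subsequence of $t$ with $y\in H(u)$. By downward recursion we define $q_m\in j(Q_{n-m})\cap H(u\rest m)$, starting with $q_n=(0,y)$. Given $q_{m+1}$, there is a function $f_m\in H(u\rest m)$ from the underlying set of $D_m$ into $j(Q_{n-m-1})$ with $f_m(b_m)=q_{m+1}$, because $u$ is closed. Let $q_m=(n-m,\ell_m,f_m)$. By the definition of $\hat X$, we have $q_0\in\hat X$ iff $y\in X$.

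We now show by induction on $p$ that if $t\rest p$ contains exactly $m$ terms of $u$, then
\[q_m\in j(\Sigma)(t\rest p)\iff y\in X.\]
For $p=0$ this holds because $q_0\in\ran(j)$. Assume it for $p$, and let $(\ell,D,b)$ be the next term of $t$. Both $q_m$ and the chosen splitting of $j(\Sigma)(t\rest p)$ at $(\ell,D)$ lie in the hull generated by $t\rest p$, $\ell$ and $D$, and $b$ is $D$-generic over this hull. If the term is not in $u$, then \eqref{eq:E1} shows that $q_m\in j(\Sigma)(t\rest p)$ iff $q_m\in j(\Sigma)(t\rest(p+1))$. If it is the next term of $u$, then \eqref{eq:E2} shows that $q_m\in j(\Sigma)(t\rest p)$ iff $q_{m+1}=f_m(b)\in j(\Sigma)(t\rest(p+1))$. At the end of the induction we have (2).
\end{proof}

\begin{thm}\label{thm:net}
Let $\le$ be a directed ordering of a set $\cT$ of $c$-sequences, such that each $y\in M$ is captured by all sufficiently large $t\in\cT$. Let $\cS\sub\cT$ be cofinal. Suppose that every $t\in\cS$ is closed and internal, and that $c$ and $\le$ belong to $M_t$. Then
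\[\bigcap_{t\in\cS}M_t=M[\le].\]
\end{thm}

\begin{proof}
Clearly $M[\le]$ is contained in the intersection. Let $X\sub M$ belong to the intersection, and take $F$ from Lemma \ref{lem:key}, with $\theta$ so large that $\cT\sub j(\V_\theta)$. By (1), $\cT\cap\dom(j(F))$ is cofinal in $\cT$. By (2),
\[X=\{y\st y\in j(F)(t)\text{ for all sufficiently large }t\in\cT\cap\dom(j(F))\}.\]
So $X\in M[\le]$.

If the intersection were larger than $M[\le]$, then an $\in$-minimal element $x$ of the difference would be a subset of $M[\le]$. Let $h\in M[\le]$ map a superset of $x$ injectively into the ordinals. Then $h``x$ is in the intersection, so it is in $M[\le]$, and so is $x$.
\end{proof}

\begin{cor}\label{cor:skeleton}
Let $j$ be a Boolean ultrapower map. Suppose that $c$ and $\le$ are as in Theorem \ref{thm:net} and belong to $N$, and that for each $t\in\cS$ there is a simple $A$ with $H(t)=\ran(\pi_{A,\infty})$. Then $N=\bigcap_{t\in\cS}M_t$.
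\end{cor}

\begin{proof}
We have $\bigcap_{t\in\cS}M_t=M[\le]\sub N\sub\bigcap_{t\in\cS}M_t$.
\end{proof}

The skeleton theorem of \cite{FH} is the case of sequences of length one. Let $c$ send each maximal antichain of $j(\B)$ in $M$ to its element in $G$, and let $\cT=\cS$ consist of the sequences $\kla{(j(A),j(U_A),b_A)}$ for $A\in\fA$, ordered by refinement. Smallness ensures that this ordering is in $N$.

\subsection{The intersection model of an iterated ultrapower}

Now let $j=\pi_{0,\Theta}$ be the map of a linear iteration $\kla{P_i,\pi_{i,k}\st i\le k\le\Theta}$. Here $P_0=\V$, direct limits are taken at limit stages, and $P_{i+1}$ is the ultrapower of $P_i$ by some $W_i\in P_i$ that is a nonprincipal countably complete ultrafilter there. Put
\[b_i=\pi_{i+1,\Theta}([\mathrm{id}]_{W_i}),\qquad D_i=\pi_{i,\Theta}(W_i),\qquad H_i=\ran(\pi_{i,\Theta}).\]
Then $H_i=H(\{b_k\st k<i\})$, and $b_i$ is $D_i$-generic over $H_i$.

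A \emph{labelling} is an injective sequence $\kla{\ell_i\st i<\Theta}$ with $\ell_i\in H_i$. Given one, we call
\[C=\kla{(\ell_i,D_i,b_i)\st i<\Theta}\]
the \emph{labelled critical sequence}, and we let $c(\ell_i)=b_i$. For finite $a\sub\Theta$, let $t_a$ be the subsequence of $C$ given by $a$. Every $t_a$ is a $c$-sequence, since its terms before the one with index $i$ lie in $H_i$.

\begin{thm}\label{thm:iteration}
Let $\cS$ be cofinal in $([\Theta]^{<\omega},\sub)$. Suppose that for all $a\in\cS$, $t_a$ is closed and internal and $C\in M_{t_a}$. Then $\bigcap_{a\in\cS}M_{t_a}=M[C]$.
\end{thm}

\begin{proof}
Order the sequences $t_a$ by inclusion of the sets $a$. Each $y\in M$ lies in $H(t_a)$ for some $a\in\cS$, and is then captured by $t_{a'}$ for all finite $a'\supseteq a$. The ordering and $c$ belong to $M[C]$, which is contained in each $M_{t_a}$ with $a\in\cS$. So Theorem \ref{thm:net} applies.
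\end{proof}

\subsection{Recovering the critical sequence from the generic filter}

If $j$ is also a Boolean ultrapower map, then the phenomenon comes down to whether $C\in N$. It suffices to compare each label with the critical point at its own stage. No bound on $\Theta$ is required.

\begin{thm}\label{thm:decode}
In the situation of Theorem \ref{thm:iteration}, suppose that $j$ is a Boolean ultrapower map, and that for each $a\in\cS$ there is a simple $A$ with $H(t_a)=\ran(\pi_{A,\infty})$. If each $\ell_i$ is an ordinal less than $\crit(\pi_{i,\Theta})$, then $C\in N$, and hence $N=\bigcap_{a\in\cS}M_{t_a}$.
\end{thm}

\begin{proof}
Let $v_i=(i,D_i,b_i)$, and choose $\B$-names $\sigma_i$ with $j(\sigma_i)^G=v_i$. Take a limit ordinal $\theta$ such that all $\sigma_i$ are in $\V_\theta$ and $C\sub j(\V_\theta)$. Let
\[X=\{(\ell_i,\tau)\st i<\Theta,\ \tau\in j(\V_\theta)\text{ is a $j(\B)$-name, and }\tau^G=v_i\}.\]
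For $a\in\cS$, the model $M_{t_a}$ contains $C$ and $G$, and hence $X$. Take $F$ from Lemma \ref{lem:key}, and let $\prec$ be the image under $j$ of a well-ordering of $\V_\theta$. We show how to compute $C(i)$ from $C\rest i$, uniformly in $i$, using the parameters $j(F)$, $\prec$ and $G$. The sequence $C$ is then defined by a recursion in $N$.

Let $X_i$ be the set of all $y$ such that $y\in j(F)(t_a)$ for all sufficiently large finite $a\sub i$ with $t_a\in\dom(j(F))$. The sets $a'\cap i$, for $a'\in\cS$, are cofinal in $[i]^{<\omega}$. Their sequences are closed and lie in $\dom(j(F))$, and their hulls exhaust $H_i$. So Lemma \ref{lem:key} gives
\begin{equation}\label{eq:agree}
X_i\cap H_i=X\cap H_i.
\end{equation}
For an ordinal $\rho$ and a finite $a\sub i$, let $\tau(a,\rho)$ be the $\prec$-least $j(\B)$-name $\tau$ with $(\rho,\tau)\in j(F)(t_a)$, if there is one. Call $v$ a \emph{value of $\rho$} if for some finite $a\sub i$,
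\[(\rho,\tau(a,\rho))\in X_i\quad\text{and}\quad\tau(a,\rho)^G=v.\]
This notion depends only on $C\rest i$ and the parameters.

Suppose that $\rho\in H_i$. Then every $\tau(a,\rho)$ is in $H_i$. By \eqref{eq:agree}, if $\rho$ has a value $v$, then $\rho=\ell_k$ and $v=v_k$ for some $k$. Conversely, let $\rho=\ell_k$. Choose $a=a'\cap i$ with $a'\in\cS$ and $\rho\in H(t_a)$. Then $t_a$ captures $(\rho,j(\sigma_k))\in X$, so $\tau(a,\rho)$ exists. It lies in $H(t_a)$, so $t_a$ also captures $(\rho,\tau(a,\rho))$, and this pair is therefore in $X$. By \eqref{eq:agree}, $v_k$ is a value of $\rho$.

By hypothesis, all $\rho\le\ell_i$ lie in $H_i$. So $\ell_i$ is the least ordinal having a value with first coordinate $i$, and its only value is $(i,D_i,b_i)$.
\end{proof}

\section{Normal measures}\label{sec:normal}

In this section, $j$ is a Boolean ultrapower map. Note that $M=H(j(|\B|))$.

\subsection{Generators}

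An ordinal $\nu$ is a \emph{generator} if $\nu\notin H(\nu)$. Let $\Gamma$ be the set of generators. For $\nu\in\Gamma$, let $e(\nu)$ be the least ordinal in $H(\nu)$ above $\nu$, so that $H(\nu)\cap e(\nu)=\nu$ and $e(\nu)\le j(|\B|)$. We call $\nu$ \emph{normal} if it is generic over $H(\nu)$ for some $D(\nu)\in H(\nu)$ which is a normal measure on $e(\nu)$ in $M$. This measure is unique.

If all generators are normal, we call $j$ a \emph{normal iteration} and put
\[K=\kla{D(\nu)\st\nu\in\Gamma}.\]
In that case the collapses of the hulls $H(\nu)=H(\Gamma\cap\nu)$, for $\nu\in\Gamma$, form a linear iteration with last model $M$. Its seeds and its critical points are the generators in increasing order. Conversely, the generators of a linear iteration by normal measures with increasing critical points are these critical points, and they are normal.

A finite set $a$ of normal generators is \emph{closed} if $D(\nu)\in H(a\cap\nu)$ for all $\nu\in a$. It is \emph{saturated} if it contains every $\nu\in\Gamma$ for which there is $\nu'\in a$ with $\nu<\nu'$ and $e(\nu)=e(\nu')$.

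\begin{lem}\label{lem:internal}
Let $j$ be a normal iteration and let $a$ be closed and saturated. Then $\Gamma\cap H(a)=a$. If $a$ is internal, then $K\in M_a$.
\end{lem}

\begin{proof}
Let $\nu\in\Gamma\setminus a$. We first check that all elements of $a$ above $\nu$ exceed $e(\nu)$. Let $\nu'$ be the least of them. Then $e(\nu')\in H(a\cap\nu')\sub H(\nu)$, so $e(\nu')\ge e(\nu)$, and by saturation $e(\nu')>e(\nu)$. Hence $e(\nu)\in H(\nu')\cap e(\nu')=\nu'$.

Adjoin the elements of $a$ above $\nu$ to $H(\nu)$ in increasing order. Each is generic over the current hull for a normal measure in that hull on a cardinal above $e(\nu)$. So no subsets of $e(\nu)$ are added. It follows that $\nu\notin H(\nu\cup a)$, that $e(\nu)$ is the least ordinal in $H(\nu\cup a)$ above $\nu$, and that $D(\nu)$ is the unique measure on $e(\nu)$ in this hull for which $\nu$ is generic.

In particular $\Gamma\cap H(a)=a$, and $\Gamma\setminus a=\{\nu\st\nu\notin H(\nu\cup a)\}$. Since $H(\nu\cup a)=\{k_a(f)(s)\st f\in M_a,\ s\in\nu^{<\omega}\}$, the function $K\rest(\Gamma\setminus a)$ is computed from a large enough restriction of $k_a$. The rest of $K$ is a finite subset of $M$.
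\end{proof}

The next lemma is the usual argument with Dodd parameters.

\begin{lem}\label{lem:dodd}
For every $y\in M$ there is a finite $a\sub\Gamma$ such that $H(a)=H(\{y\})$ and $e(\nu)\in H(a\cap\nu)$ for all $\nu\in a$.
\end{lem}

\begin{proof}
Well-order the finite sets of ordinals by letting $p<q$ if $\max(p\mathbin{\triangle}q)\in q$. For $z\in M$, let $p(z)$ be least with $z\in H(p(z))$, say $z=j(f)(p(z))$. Then $p(z)$ is the least $p$ with $j(f)(p)=z$, so $H(p(z))=H(\{z\})$. Also $p(z)\sub\Gamma$, since any other ordinal could be replaced by smaller ones.

For $\nu\in\Gamma$, choose $f$ such that $j(f)$ takes the value $e(\nu)$ on $\nu^{<\omega}$. Then $e(\nu)$ is the least ordinal above $\nu$ in $j(f)``\nu^{<\omega}$, so $e(\nu)\in H(\{\nu\})$. Hence $p(e(\nu))\sub\nu\cap H(\{\nu\})$. Let $a$ be the closure of $p(y)$ under adjoining $p(e(\nu))$ for each of its elements $\nu$. It is finite by K\H{o}nig's lemma.
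\end{proof}

\subsection{Generalized \Prikry{} forcing}

Let $\vec\kappa$ enumerate a discrete set of measurable cardinals, and let $\vec U$ be a corresponding sequence of normal measures. Let $\P$ be the generalized \Prikry{} forcing that adds one point below each $\kappa_i$, and let $\B$ be its Boolean algebra. The \emph{imitation} of $\P$ is the iteration that applies $\pi_{0,i}(\vec U)_i$ at stage $i$, for as long as this is defined. Its critical points $\lambda_i$ increase and satisfy $i<\lambda_i$.

We use two known facts. By \cite[Theorem 2.13]{FH}, the imitation is the Boolean ultrapower by the pullback $U$ of the generic filter given by $\vec\lambda$. By \cite{F17}, every maximal antichain $A\sub\P$ is simple with respect to $U$.

\begin{cor}
Whatever the length of $\vec\kappa$, we have $\V^\B/U=\bigcap_{A\sub\P}M_A$.
\end{cor}

\begin{proof}
Here $e(\lambda_i)=j(\vec\kappa)_i$ and $D(\lambda_i)=j(\vec U)_i$. Use the labels $\ell_i=i$. For $A\sub\P$, Lemma \ref{lem:dodd} gives a finite $a\sub\Gamma$ with $H(a)=\ran(\pi_{A,\infty})$ and $e(\nu)\in H(a\cap\nu)$ for $\nu\in a$. Both $i$ and $D(\lambda_i)$ are computed from $e(\lambda_i)$, so $a$ and the corresponding $c$-sequence are closed. Since $e$ is injective, $a$ is saturated. By Lemma \ref{lem:internal}, these sets $a$ are cofinal in $[\Gamma]^{<\omega}$, and $C\in M_A$. Now apply Theorem \ref{thm:decode}.
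\end{proof}

\subsection{Normal frames}

\begin{defn}\label{def:normal}
A frame $\fA$ is \emph{normal} if the following hold for every $A\in\fA$.
\begin{enumerate}
\item $\pi_{0,A}$ is a finite iteration by normal measures.
\item For each $y\in M$ there is $B\in\fA$ with $\ran(\pi_{A,\infty})\cup\{y\}\sub\ran(\pi_{B,\infty})$ such that $\pi_{B,\infty}^{-1}\circ\pi_{A,\infty}$ is a finite iteration of $M_A$ by normal measures.
\end{enumerate}
It has \emph{order $0$} if the measures in (1) concentrate on non-measurable cardinals.
\end{defn}

The critical points of these finite iterations need not increase, but they can be sorted, as is well known.

\begin{lem}\label{lem:sort}
Suppose that for each $m<n$, $D_m\in H(\{\nu_k\st k<m\})$ is a normal measure of $M$ concentrating on non-measurable cardinals, and that $\nu_m$ is $D_m$-generic over this hull. Then $a=\{\nu_m\st m<n\}$ is a closed set of normal generators, $D(\nu_m)=D_m$, and $\Gamma\cap H(a)=a$.
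\end{lem}

\begin{proof}
Each $\nu_m$ is inaccessible and not measurable in $M$. Let $D_m$ be a measure on $\varepsilon_m$. Suppose that $\nu_{m+1}\le\nu_m$, and let $H=H(\{\nu_k\st k<m\})$. By genericity, $\nu_{m+1}$ exceeds all ordinals below $\varepsilon_{m+1}$ in $H(H\cup\{\nu_m\})$. So $\varepsilon_{m+1}\le\nu_m$, and the inequality is strict since $\nu_m$ is not measurable. Thus $D_{m+1}$ has rank less than $\nu_m$, and $D_{m+1}\in H$ by the normality of $D_m$. By the completeness of $D_m$, $\nu_m$ is $D_m$-generic over $H(H\cup\{\nu_{m+1}\})$. So the two steps can be interchanged, and we may assume that the $\nu_m$ increase.

Now $\pi=k_a^{-1}\circ j$ is an iteration with increasing critical points $k_a^{-1}(\nu_m)$. These are the generators of $\pi$, and they are normal with measures $k_a^{-1}(D_m)$. That an ordinal $\eta$ is a generator of $\pi$ is a conjunction, over all $f\in\V$, of first-order statements about $\pi(f)$ and $\eta$. The same goes for the genericity of $\eta$ over the hull of the smaller ordinals. So $k_a$ transfers these properties between $\pi$ and $j$ in both directions.
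\end{proof}

We also need a standard fact about sets that are nowhere stationary.

\begin{lem}\label{lem:regressive}
If $E$ is a set of inaccessible cardinals that is stationary in no regular uncountable cardinal, then there is an injective regressive function on $E$.
\end{lem}

\begin{proof}
We construct such a function $r_\gamma$ on $E\cap\gamma$ by induction on $\gamma$. If $\gamma\in E$, let $r_{\gamma+1}(\gamma)=0$ and $r_{\gamma+1}(\alpha)=1+r_\gamma(\alpha)$ for $\alpha\in E\cap\gamma$. If $\gamma\notin E$, let $r_{\gamma+1}=r_\gamma$.

If $\gamma$ is a limit, there is a club in $\gamma$ that contains $0$ and is disjoint from $E$. For regular uncountable $\gamma$ this is the hypothesis. For singular $\gamma$, add $0$ to a club of order type $\cf(\gamma)$ above $\cf(\gamma)$ whose isolated points are successor ordinals. If $\alpha\in E$ lies between consecutive points $\beta<\beta'$ of the club, let $r_\gamma(\alpha)=\beta+r_{\beta'}(\alpha)$. This value lies in $[\beta,\alpha)$, so $r_\gamma$ is injective.
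\end{proof}

\begin{thm}\label{thm:normal}
Let $\fA$ be a normal frame.
\begin{enumerate}
\item If $\fA$ has order $0$, then $j$ is a normal iteration and $\bigcap_{A\in\fA}M_A=M[K]$. So the \Bukovsky-Dehornoy phenomenon holds for $\fA$ if and only if $K\in N$.
\item If the measurable cardinals are stationary in no regular uncountable cardinal, then $\fA$ has order $0$ and the phenomenon holds for $\fA$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), Lemma \ref{lem:sort} shows that each $\ran(\pi_{A,\infty})$ with $A\in\fA$ is $H(a)$ for a closed set $a=\Gamma\cap H(a)$ of normal generators. These sets are cofinal in $[\Gamma]^{<\omega}$, so $j$ is a normal iteration.

We claim that each such $a$ is saturated. Otherwise there is $\nu\in\Gamma\setminus a$ such that the least $\nu'\in a$ above $\nu$ exists and is less than $e(\nu)$. Adjoining $\nu'$ and the larger elements of $a$ to $H(a\cap\nu')$ adds no ordinals below $\nu'$. Hence
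\[H(a)\cap\nu'\sub H(\nu)\cap e(\nu)=\nu.\]
Take $B$ as in Definition \ref{def:normal}(2) for $y=\nu$. Then $\pi_{B,\infty}^{-1}\circ\pi_{A,\infty}$ is discontinuous at $k_a^{-1}(\nu')$, which is regular and not measurable in $M_A$. This is impossible for a finite iteration by normal measures.

It follows that for each $\nu\in\Gamma$, the number $n(\nu)$ of generators $\eta<\nu$ with $e(\eta)=e(\nu)$ is finite. Give $\nu$ the label $(e(\nu),n(\nu))$. This is a labelling, and closed sets of generators yield closed $c$-sequences. The labelled critical sequence is computed from $K$ and conversely, and $K\in M_A$ for all $A\in\fA$ by Lemma \ref{lem:internal}. So Theorem \ref{thm:iteration} gives $\bigcap_{A\in\fA}M_A=M[K]$. Since $N$ is contained in this intersection, the last assertion follows.

For (2), the hypothesis holds in every iterate of $\V$, and it implies that no normal measure concentrates on measurable cardinals. So $\fA$ has order $0$. By Lemma \ref{lem:regressive}, there is an injective regressive function $r$ on the measurable cardinals that are at most $|\B|$. Give $\nu$ the label
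\[\omega\cdot j(r)(e(\nu))+n(\nu)\]
instead. We have $j(r)(e(\nu))\in H(\nu)\cap e(\nu)=\nu$, and $\nu$ is inaccessible in $M$. So the label is less than $\nu$, which is the critical point at that stage. Theorem \ref{thm:decode} applies.
\end{proof}

\section{A failure of the phenomenon, and the exact threshold}\label{sec:failure}

\begin{thm}\label{thm:counter}
Suppose that the measurable cardinals are stationary in some regular uncountable cardinal. Then there is an ultrafilter $U$ on a complete Boolean algebra $\B$, with well-founded ultrapower, such that:
\begin{enumerate}
\item every maximal antichain of $\B$ is simple, and these antichains form a normal frame of order $0$,
\item $\V^\B/U\ne\bigcap_AM_A$,
\item $G$ is uniformly represented in the sense of \cite[Definition 4.1]{FH}: there are a dense $\P\sub\B$ and a family $\kla{G_p\st p\in\P}$ such that $\pi_{A,\infty}^{-1}``G=[\kla{G_p\st p\in A}]_{U_A}$ for every maximal antichain $A\sub\P$.
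\end{enumerate}
\end{thm}

The proof takes up the next three subsections. The forcing adds a set of seeds without recording which measure each of them belongs to. The intersection model has this information, and Fodor's theorem shows that the Boolean model does not.

\subsection{The Boolean algebra}

Let $\lambda$ be the least regular uncountable cardinal in which the measurable cardinals are stationary, and let $E$ be the set of measurable cardinals below $\lambda$. For $\alpha\in E$, fix a normal measure $W_\alpha$ on $\alpha$ and, using the minimality of $\lambda$, a club $C_\alpha\sub\alpha$ disjoint from $E$. Write $\forall^\alpha\xi$ to mean ``for $W_\alpha$-almost all $\xi$''.

If $\alpha,\beta\in E$ are distinct, then $C_\beta\cap\alpha$ is bounded in $\alpha$, because $\alpha\notin C_\beta$. So
\begin{equation}\label{eq:discrete}
\forall^\alpha\xi\quad\xi\in C_\alpha\setminus C_\beta.
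\end{equation}
Also, the quantifiers $\forall^\alpha$ and $\forall^\beta$ commute, since for $\alpha<\beta$ the measure $W_\beta$ is $(2^\alpha)^+$-complete.

Let $\Omega=[\lambda]^{<\omega}$. Say that $\alpha\in E$ is \emph{free at} $s\in\Omega$ if $s\cap C_\alpha=\emptyset$. Call $O\sub\Omega$ \emph{open} if $\forall^\alpha\xi\ (s\cup\{\xi\}\in O)$ whenever $s\in O$ and $\alpha$ is free at $s$. This is a variant of the familiar topologies on finite sequences defined from ultrafilters, as in \cite{DGS}. The closure of a set $Y$ is obtained by transfinitely iterating the operation
\[Y'=Y\cup\{s\st\text{for some $\alpha$ free at $s$, }\forall^\alpha\xi\ (s\cup\{\xi\}\in Y)\}.\]

\begin{lem}
The closure of an open set is open.
\end{lem}

\begin{proof}
It suffices to show that $Y'$ is open if $Y$ is. Let $s\in Y'\setminus Y$ be witnessed by $\alpha$, and let $\beta$ be free at $s$. If $\beta=\alpha$, there is nothing to prove. Otherwise, by \eqref{eq:discrete}, $\beta$ is free at $s\cup\{\xi\}$ for $W_\alpha$-almost all $\xi$. As $Y$ is open, $\forall^\alpha\xi\,\forall^\beta\eta\ (s\cup\{\xi,\eta\}\in Y)$. Interchange the quantifiers, and note that $\alpha$ is free at $s\cup\{\eta\}$ for $W_\beta$-almost all $\eta$. This gives $\forall^\beta\eta\ (s\cup\{\eta\}\in Y')$.
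\end{proof}

So the clopen subsets of $\Omega$ form a complete Boolean algebra $\B$, in which the join of a family is the closure of its union. Let
\[U_s=\{b\in\B\st s\in b\},\qquad U=U_\emptyset.\]
Countable intersections of open sets are open, so any countably many elements of $U$ have a nonzero lower bound in $\B$. No such condition can force an infinite descending sequence of ordinals. Hence the Boolean ultrapower by $U$ is well-founded.

For $\alpha\in E$ and $\xi\in C_\alpha$, let $O_{\alpha,\xi}=\{s\st s\cap C_\alpha=\{\xi\}\}$. These sets are open by \eqref{eq:discrete}. They are closed because the measures are nonprincipal, and for fixed $\alpha$ they are disjoint. If $\alpha$ is free at $s$ and $b_\xi\sub O_{\alpha,\xi}$ is clopen for each $\xi\in C_\alpha$, then
\begin{equation}\label{eq:join}
s\in\bigvee_{\xi\in C_\alpha}b_\xi\iff\forall^\alpha\xi\ (s\cup\{\xi\}\in b_\xi).
\end{equation}
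The implication from right to left holds because the join is closed. The converse holds because the join is open and meets $O_{\alpha,\xi}$ in $b_\xi$.

\subsection{All antichains are simple}

For $\alpha\in j(E)$, write $C^*_\alpha$, $W^*_\alpha$ and $O^*_{\alpha,\xi}$ for the terms of the $j$-images of our sequences. Call $a\in j(\Omega)$ a \emph{stem} if
\[b\in G\iff a\in b\qquad\text{for all }b\in j(\B)\cap H(a).\]
The empty set is a stem, since $j^{-1}``G=U$. If $a$ is a stem, then $k_a^{-1}``G$ is definable in $M_a$ from $k_a^{-1}(a)$. So every antichain $A$ with $\ran(\pi_{A,\infty})=H(a)$ is simple.

\begin{lem}\label{lem:step}
Let $a$ be a stem, and let $\alpha\in j(E)\cap H(a)$ be free at $a$. Then there is a unique $\nu$ with $O^*_{\alpha,\nu}\in G$. This $\nu$ is $W^*_\alpha$-generic over $H(a)$, and $a\cup\{\nu\}$ is a stem.
\end{lem}

\begin{proof}
Let $\kla{b_\xi\st\xi\in C^*_\alpha}\in H(a)$ be a family of clopen sets with $b_\xi\sub O^*_{\alpha,\xi}$. By \eqref{eq:join} in $M$ and the genericity of $G$,
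\[\text{some $b_\xi$ is in $G$}\iff\{\xi\st a\cup\{\xi\}\in b_\xi\}\in W^*_\alpha.\]
Taking $b_\xi=O^*_{\alpha,\xi}$ yields $\nu$. For $Y\in W^*_\alpha\cap H(a)$, take $b_\xi=O^*_{\alpha,\xi}$ if $\xi\in Y$ and $b_\xi=\emptyset$ otherwise. This shows that $\nu\in Y$.

Finally, every $b\in j(\B)\cap H(a\cup\{\nu\})$ is $f(\nu)$ for some $f:C^*_\alpha\to j(\B)$ in $H(a)$. Take $b_\xi=f(\xi)\cap O^*_{\alpha,\xi}$. Then $b\in G$ iff $\{\xi\st a\cup\{\xi\}\in f(\xi)\}\in W^*_\alpha$, and this holds iff $a\cup\{\nu\}\in b$.
\end{proof}

Call the passage from $a$ to $a\cup\{\nu\}$ a \emph{step at $\alpha$}. A stem is \emph{reachable} if it is obtained from $\emptyset$ in finitely many steps.

\begin{lem}\label{lem:reach}
Given a stem $a$ and $y\in M$, finitely many steps lead from $a$ to a stem $a'$ with $y\in H(a')$.
\end{lem}

\begin{proof}
Choose $A$ with $y\in H(\{b_A\})$. The set $Y=\bigcup A$ is dense in $\Omega$. For $s\in\Omega$, let $\rho(s)$ be the stage at which $s$ enters the closure of $Y$. If $a\notin j(Y)$, there is an $\alpha$ free at $a$ such that $j(\rho)(a\cup\{\xi\})<j(\rho)(a)$ for $W^*_\alpha$-almost all $\xi$. We can take $\alpha\in H(a)$, and then the step at $\alpha$ lowers $j(\rho)$. So after finitely many steps we reach a stem $a'\in j(Y)$. The element of $j(A)$ that contains $a'$ belongs to $H(a')$, and hence to $G$. So it is $b_A$.
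\end{proof}

Each step is an ultrapower by a normal measure that concentrates on non-measurable cardinals. So by Lemma \ref{lem:reach}, the antichains $A$ with $\ran(\pi_{A,\infty})=H(a)$ for a reachable $a$ form a normal frame of order $0$.

We show that this frame contains all maximal antichains. By Lemmas \ref{lem:sort} and \ref{lem:reach}, the generators are exactly the elements of reachable stems, and the generator $\nu$ added by a step at $\alpha$ has $e(\nu)=\alpha$. In particular, $O^*_{e(\nu),\nu}\in G$. If $\nu'$ is another generator, then some reachable $a$ contains both. We have $a\in O^*_{e(\nu),\nu}$, so $\nu'\notin C^*_{e(\nu)}$.

Now let $A$ be any maximal antichain. By Lemma \ref{lem:dodd}, $\ran(\pi_{A,\infty})=H(a)$ for a finite $a\sub\Gamma$ with $e(\nu)\in H(a\cap\nu)$ for all $\nu\in a$. We have just seen that $e(\nu)$ is free at $a\cap\nu$, and that a step at $e(\nu)$ adds $\nu$. So $a$ is reached by adding its elements in increasing order. This proves part (1) of Theorem \ref{thm:counter}.

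\subsection{The intersection model is too large}

By Theorem \ref{thm:normal}, $\bigcap_AM_A=M[K]$, and this model contains the function $e$ on $\Gamma$. Suppose that $e\in N$, say $e=j(\sigma)^G$, where $\sigma$ is forced to be a function. For $\alpha\in E$, let
\[T_\alpha=\{\xi<\alpha\st\{\xi\}\in\BV{\sigma(\check\xi)=\check\alpha}\}.\]
These sets are pairwise disjoint.

The step from $\emptyset$ at $j(\alpha)$ produces a stem $\{\nu\}$ with $e(\nu)=j(\alpha)$. The Boolean value of the statement ``$j(\sigma)$ maps $\nu$ to $j(\alpha)$'' lies in $G\cap H(\{\nu\})$, so it contains $\{\nu\}$. Thus $\nu\in j(T_\alpha)$. Since $\nu$ is $j(W_\alpha)$-generic over $\ran(j)$, we get $T_\alpha\in W_\alpha$. Therefore $\alpha\mapsto\min(T_\alpha)$ is an injective regressive function on the stationary set $E$. This contradicts Fodor's theorem, and proves part (2).

For part (3), let $\P$ consist of the nonempty clopen sets $p$ such that $s_p=\bigcap p$ belongs to $p$, and let $G_p=U_{s_p}$. The sets $\{u\in\Omega\st s\sub u\}$ are clopen, so $\P$ is dense. Fix a maximal antichain $A\sub\P$, and let $s=\bigcap b_A$. We must show that $b\in G$ iff $s\in b$, for all $b\in j(\B)\cap H(\{b_A\})$.

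First, we claim that $s\in j(O)$ for every $O\in U$. Let $O^-$ be the set of $u\in\Omega$ all of whose subsets are in $O$. It contains $\emptyset$, and it is open, because any $\alpha$ that is free at $u$ is free at all subsets of $u$. By induction on the number of steps, every reachable stem is in $j(O^-)$. Take a reachable $a$ with $b_A\in H(a)$. Then $a\in b_A$, so $s\sub a$ and $s\in j(O)$. This proves the claim. Applying it to complements as well, we see that $O\in U$ iff $s\in j(O)$, for all $O\in\B$.

Now let $b=j(f)(b_A)$ with $f:A\to\B$, and put $O=\bigvee_{p\in A}(f(p)\cap p)$. Then $j(O)\cap b_A=b\cap b_A$. Since $b_A\in G$ and $s\in b_A$,
\[b\in G\iff O\in U\iff s\in j(O)\iff s\in b.\]
This completes the proof of Theorem \ref{thm:counter}.\qed

\subsection{Conclusions}

The Ultrapower Axiom (\UA) says that any two well-founded ultrapowers of $\V$ have internal ultrapower embeddings into a common model that commute with the original maps. A cardinal is \emph{$\mu$-measurable} if it is the critical point of an elementary embedding of $\V$ whose target model contains the derived normal measure. We use the following theorem of Goldberg \cite[Section 5.3]{Gol}: if \UA{} holds and there is no $\mu$-measurable cardinal, then every ultrapower embedding by a countably complete ultrafilter is a finite iteration by normal measures.

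\begin{proof}[Proof of the Main Theorem]
Theorem \ref{thm:normal}(2) shows that (a) implies (b). By Theorem \ref{thm:counter}, each of (b) and (d) implies (a). Clearly (c) implies (d). It remains to derive (c) from (a) and \UA, and for this it suffices to show that every frame $\fA$ is normal.

The measurable cardinals are stationary in any $\mu$-measurable cardinal, so by (a) there is none. Hence Goldberg's theorem applies in $\V$ and in each $M_A$. In particular, each $\pi_{0,A}$ is a finite iteration by normal measures. Given $A\in\fA$ and $y\in M$, choose $B\in\fA$ such that the pair $(b_A,y)$ is in $\ran(\pi_{B,\infty})$. Then $\pi_{B,\infty}^{-1}\circ\pi_{A,\infty}$ is the ultrapower of $M_A$ by the ultrafilter derived from $\pi_{A,\infty}$ using $b_B$. This ultrafilter belongs to $M_A$, because $A$ is simple. So this map is also a finite iteration by normal measures.
\end{proof}

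Without \UA, a countably complete ultrafilter can have infinitely many predecessors in the Rudin-Frol\'{\i}k order \cite{Git}, and the analysis of Section \ref{sec:normal} does not cover frames built from such ultrafilters. We have not been able to answer the following.

\begin{question}
Does (a) imply (c) in \ZFC? If not, does the failure of (c) imply that some inner model has a regular cardinal in which the measurable cardinals are stationary?
\end{question}

\begin{thebibliography}{99}

\bibitem{Buk} L.~\Bukovsky, \emph{Iterated ultrapower and Prikry's forcing}, Comment. Math. Univ. Carolin. \textbf{18} (1977), 77--85.

\bibitem{Deh78} P.~Dehornoy, \emph{Iterated ultrapowers and Prikry forcing}, Ann. Math. Logic \textbf{15} (1978), 109--160.

\bibitem{Deh83} P.~Dehornoy, \emph{An application of ultrapowers to changing cofinality}, J. Symbolic Logic \textbf{48} (1983), 225--235.

\bibitem{DGS} A.~Dow, A.~V.~Gubbi and A.~Szyma\'nski, \emph{Rigid Stone spaces within ZFC}, Proc. Amer. Math. Soc. \textbf{102} (1988), 745--748.

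\bibitem{F05} G.~Fuchs, \emph{A characterization of generalized \Prikry{} sequences}, Arch. Math. Logic \textbf{44} (2005), 935--971.

\bibitem{F17} G.~Fuchs, \emph{The strong \Prikry{} property}, arXiv:1707.06705.

\bibitem{FH} G.~Fuchs and J.~D.~Hamkins, \emph{Boolean ultrapowers, the \Bukovsky-Dehornoy phenomenon, and iterated ultrapowers}, arXiv:1707.06702.

\bibitem{Git} M.~Gitik, \emph{Some constructions of ultrafilters over a measurable cardinal}, Ann. Pure Appl. Logic \textbf{171} (2020), 102821.

\bibitem{GK} M.~Gitik and E.~Kaplan, \emph{Non-stationary support iterations of Prikry forcings and restrictions of ultrapower embeddings to the ground model}, arXiv:2109.10618.

\bibitem{Gol} G.~Goldberg, \emph{The Ultrapower Axiom}, arXiv:2006.03293.

\bibitem{Ham} J.~D.~Hamkins, \emph{Canonical seeds and Prikry trees}, J. Symbolic Logic \textbf{62} (1997), 373--396.

\bibitem{HKP} J.~D.~Hamkins, G.~Kirmayer and N.~L.~Perlmutter, \emph{Generalizations of the Kunen inconsistency}, Ann. Pure Appl. Logic \textbf{163} (2012), 1872--1890.

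\bibitem{HS} J.~D.~Hamkins and D.~E.~Seabold, \emph{Well-founded Boolean ultrapowers as large cardinal embeddings}, arXiv:1206.6075.

\bibitem{Hay} Y.~Hayut, \emph{Prikry type forcings and the \Bukovsky-Dehornoy phenomena}, arXiv:2308.05553.

\bibitem{Kun} K.~Kunen, \emph{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic \textbf{1} (1970), 179--227.

\end{thebibliography}

\end{document}
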